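\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}
\newtheorem*{standing}{Standing Hypothesis}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bd}{\partial}
\newcommand{\bdT}{\partial_T}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\diam}{diam}

\title[A Short Proof of Ricks's Rigidity Theorem]{A Short Proof of Ricks's Rigidity Theorem for CAT(0) Spaces with One-Dimensional Tits Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ act geometrically on a proper CAT(0) space $X$ whose Tits boundary has dimension one, and suppose the action on $\bd X$ is not minimal.
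Ricks proved that $\bd X$ is a spherical building or a spherical join, provided its Tits diameter is $\pi$ or an integer $\ell$ attached to the action is even.
We give a short proof from textbook facts about CAT(0) and CAT(1) spaces.
Comparing two arithmetic progressions shows that one circle in $\bd X$ can branch only at $2\ell$ equally spaced points, and the diameter bound spreads this structure over the whole boundary.
No rigidity or splitting theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

By the Rank Rigidity Theorem of Ballmann and Burns--Spatzier \cite{ballmann,bs}, a Hadamard manifold that carries a geometric (properly discontinuous, cocompact and isometric) group action and has no rank one axis is a product or a symmetric space of higher rank.
The Rank Rigidity Conjecture (see \cite{bb}) is the corresponding statement for proper, geodesically complete $\CAT(0)$ spaces, with Euclidean buildings added to the list.

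Early progress on the conjecture, such as \cite{bbrin,cs}, relied on a cell structure.
Ricks \cite{ricks} assumed instead that the Tits boundary $\bdT X$ has dimension one, and obtained the three results below.
Our purpose is to give them a simpler proof.
A subset of $\bd X$ is called \emph{minimal} if it is minimal among the nonempty invariant subsets that are closed in the cone topology.

\begin{maintheorem}\label{A}
Suppose $\G$ acts geometrically on a proper $\CAT(0)$ space $X$, that $\bdT X$ has dimension one and diameter $\pi$, and that $\bd X$ is not minimal.
Then $\bdT X$ is a spherical join or a spherical building.
\end{maintheorem}

Leeb's theorem \cite{leeb} turns this into a statement about $X$.

\begin{maincorollary}\label{B}
If, in addition, $X$ is geodesically complete, then it is a nontrivial product, a symmetric space of higher rank, or a Euclidean building.
\end{maincorollary}

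Both follow from the main theorem of \cite{ricks}, which we state with slightly more explicit conclusions.
Generalized polygons and folded circles are defined in Sections~\ref{polygons} and~\ref{folding}.

\begin{maintheorem}\label{C}
Suppose $\G$ acts geometrically on a proper $\CAT(0)$ space $X$, that $\dim(\bdT X)=1$, and that $\bd X$ is not minimal.
Fix a folded round circle $K\subseteq\bd X$, and let $\ell$ be the least value of $|M\cap K|$ over all minimal sets $M$.
Then $1\le\ell<\infty$, and every minimal set meets $K$ in at most $2\ell$ points.
Moreover:
\begin{enumerate}
\item\label{C1} If $\ell=1$, then $\bdT X$ is a spherical suspension.
\item\label{C2} If $\ell$ is even, or if $\ell\ge3$ is odd and $\diam(\bdT X)=\pi$, then $\bdT X$ is a generalized $\ell$-gon with edges of length $\pi/\ell$.
In particular, it is a spherical building, and for $\ell=2$ it is a spherical join.
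\end{enumerate}
\end{maintheorem}

The proof in \cite{ricks} has three branches.
For $\ell\le2$ it invokes the splitting theorem of \cite{ricks-radius}.
For even $\ell$ it shows that $\bdT X$ is geodesically complete and applies Lytchak's rigidity theorem \cite{lytchak}.
For odd $\ell$, the longest case, it builds a subset out of special circles, proves that this subset is convex, describes its complement, and applies a theorem of Charney and Lytchak \cite{cl}.

Later work has gone further, by longer arguments.
Stadler \cite[Theorem~3.8]{stadler} drops the diameter hypothesis, taking Ricks's theorem and his analysis of the odd case as input.
Very recently, Cavallucci, Lytchak and Stadler have announced a proof of the Rank Rigidity Conjecture for geometric actions \cite{cls1}, and have proposed an extension to spaces that are not geodesically complete \cite{cls2}.
The extension includes Theorem~\ref{A}.
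It passes through the theory of submetries, as in \cite{stadler-sym}, and it too ends with Lytchak's theorem.

The proof given here uses none of these results, and it treats all $\ell\ge2$ together.
It starts as Ricks's does: centers and a counting argument produce two $\frac\pi\ell$-dense sets $M$ and $N$ such that every point of $M$ is within $\pi-\frac\pi\ell$ of every point of $N$ (Lemmas~\ref{centers} and~\ref{pair}).
We then observe that the diameter is automatically $\pi$ when $\ell$ is even (Lemma~\ref{even}), after which parity plays no role.
In diameter $\pi$, every branch off $K$ leads to a point of $M$, and this confines the branching of $K$ to $2\ell$ points (Lemma~\ref{branching}).
One such circle is enough to recognize a generalized polygon (Lemma~\ref{recognition}).
So there is no need to establish geodesic completeness beforehand, or to construct a convex subset.
The lemmas taken from earlier work are credited and reproved where they occur.

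\section{The Spaces}

\subsection{Boundaries}

Let $X$ be a proper $\CAT(0)$ space.
We use the following facts from \cite[Chapters II.1, II.8 and II.9]{bh}.
In the cone topology, $X\cup\bd X$ is compact and metrizable, and the angle metric $\angle$ on $\bd X$ is lower semicontinuous.
So for nonempty closed $A\subseteq\bd X$, the distance $\angle(p,A)$ is attained and is lower semicontinuous in $p$.
The Tits metric $d$ satisfies $\angle=\min\{d,\pi\}$.
The space $\bdT X=(\bd X,d)$ is $\CAT(1)$, and any two of its points at finite distance are joined by a geodesic.
Geodesics of length $<\pi$ are determined by their endpoints, and local geodesics of length $\le\pi$ are geodesics.

\begin{convention}
For subsets of $\bd X$, the word \emph{closed} refers to the cone topology.
Geodesics, lengths and diameters in $\bd X$ refer to $d$.
\end{convention}

A \emph{round circle} is a subset of $\bdT X$ isometric to the circle of length $2\pi$.
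When the circle is understood, $-p$ denotes the point on it opposite to $p$.

\subsection{Dimension One}

\begin{standing}
Throughout, $\bdT X$ has dimension one in the sense of Kleiner \cite{kleiner}: it is not discrete, but the link of each of its points is.
\end{standing}

By a \emph{direction} at $p\in\bd X$ we mean a germ of geodesics starting at $p$.
The next lemma is standard.

\begin{lemma}\label{tree}
The following hold in $\bdT X$.
\begin{enumerate}
\item\label{t1} Two geodesics that leave a point in different directions together form a local geodesic.
\item\label{t2} Two distinct geodesics of length $\pi$ with the same endpoints form a round circle.
\item\label{t3} A geodesic of length $\le\pi$ that ends on a round circle $K$ can be prolonged along $K$ to a geodesic of length $\pi$.
In particular, for every $p\in\bd X$ there is $p'\in K$ with $\angle(p,p')=\pi$.
\end{enumerate}
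\end{lemma}

\begin{proof}
(\ref{t1}) Let $[p,x]$ and $[p,y]$ be short segments with different directions.
By uniqueness of geodesics they meet only at $p$.
Let $q$ be an interior point of $[p,x]$.
The projection from the punctured open $\pi$-ball about $q$ to the link of $q$ is continuous, hence locally constant, and it takes different values at $p$ and $x$.
So the path $[p,y]\cup[y,x]$ passes through $q$, which means $q\in[y,x]$.
Letting $q\to p$ gives $p\in[y,x]$.

(\ref{t2}) By uniqueness the geodesics share no interior point.
By (\ref{t1}) they form a closed local geodesic of length $2\pi$, and its subarcs of length $\le\pi$ are geodesics.

(\ref{t3}) At most one of the two directions along $K$ backtracks; use the other and apply (\ref{t1}).
If no geodesic of length $\le\pi$ joins $p$ to $K$, then any $p'\in K$ will do.
\end{proof}

If two geodesics start at the same point, then by (\ref{t1}), deleting their longest common initial segment leaves a local geodesic, possibly constant, between their other endpoints.
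We call it their \emph{reduction}.

An open geodesic arc $e=(a,b)$ is \emph{free} if each of its points has only the two directions along $e$.
A geodesic starting in a free arc must follow it until it reaches $a$ or $b$.
Hence
\begin{equation}\label{tent}
d(x,y)=\min\{d(x,a)+d(a,y),\ d(x,b)+d(b,y)\}\qquad(x\notin e,\ y\in e).
\end{equation}

\subsection{Generalized Polygons}\label{polygons}

For $\ell\ge2$, a \emph{generalized $\ell$-gon} is a connected bipartite graph of diameter $\ell$ and girth $2\ell$ in which every vertex lies on at least two edges.
With edges of length $\pi/\ell$, these graphs are the one-dimensional spherical buildings, not necessarily thick \cite[Chapter~3]{ronan}.
A generalized $2$-gon is a complete bipartite graph, so it is the spherical join of its two classes of vertices.

In diameter $\pi$, local structure tends to pass from a point to its antipodes.
This principle is familiar from \cite{cl,lytchak}.
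The elementary form below does not assume geodesic completeness or a cell structure.

\begin{lemma}\label{recognition}
Suppose $\diam(\bdT X)=\pi$.
Let $\ell\ge2$, and suppose some round circle $K$ is divided by $2\ell$ points into free arcs of length $\alpha=\pi/\ell$.
Then $\bdT X$ is a generalized $\ell$-gon with edges of length $\alpha$.
\end{lemma}

\begin{proof}
Let $o$ be the midpoint of one of the arcs, and put
\[
V=\{v\in\bd X: d(o,v)\in\tfrac{\alpha}{2}+\alpha\Z\}.
\]
Then $V\cap K$ is the set of division points.
Since $\pi\in\alpha\Z$, every $v\in V$ has $d(o,v)<\pi$, and on any round circle through $o$ the map $p\mapsto-p$ preserves $V$.
Define an \emph{edge} to be a free arc of length $\alpha$ that lies on a round circle, misses $V$, and has both endpoints in $V$.

We claim that every $x\notin V$ lies on an edge.
Prolong a geodesic from $x$ to $o$ along $K$ to a geodesic $\sigma$ of length $\pi$, ending at $y\in K$.
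As $d(o,y)=\pi-d(o,x)$, the point $y$ is not in $V$, so it lies in one of the given free arcs $e=(a,b)$.
The function $d(x,\cdot)$ takes its maximum value $\pi$ at $y$.
Along $e$, one term in \eqref{tent} increases and the other decreases, so at $y$ both equal $\pi$.
Thus there are geodesics from $x$ to $y$ through $a$ and through $b$, and $\sigma$ is one of them.
They form a round circle $L$ that contains $o$ and $e$.
Let $e'\subset L$ be the arc opposite to $e$.
It contains $x$, misses $V$, and has its endpoints in $V$.

To see that $e'$ is free, suppose $x_1\in e'$ has a third direction.
Let $y_1\in e$ be opposite to $x_1$ on $L$, and let $x_2$ lie at a small distance $\eta>0$ from $x_1$ in the third direction.
The path from $x_2$ to $x_1$ and then along $L$ to $a$ is a local geodesic of length $\eta+\pi-d(a,y_1)<\pi$.
Hence $d(x_2,a)+d(a,y_1)=\pi+\eta$, and the same holds for $b$.
Now \eqref{tent} gives $d(x_2,y_1)=\pi+\eta$, which exceeds the diameter.
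This proves the claim.

Two edges that meet are equal, because both are free and both stop on reaching $V$.
On a geodesic leaving $v\in V$, the points $w\ne v$ near $v$ satisfy $d(o,w)=d(o,v)\pm d(v,w)$ by Lemma~\ref{tree}(\ref{t1}), so they are not in $V$.
Every geodesic segment therefore meets $V$ in a finite set, and otherwise runs along edges.
So $\bdT X$ is a connected metric graph with vertex set $V$.

Each edge lies on a circle, so each vertex lies on at least two edges.
The girth is at least $2\ell$ by the $\CAT(1)$ condition, the combinatorial diameter is at most $\ell$, and $K$ shows that both bounds are attained.
Finally, fix a vertex $v$.
If both ends of an edge were at distance $k\alpha$ from $v$, there would be a cycle with at most $2k+1$ edges.
Then $k\ge\ell$, and the midpoint of the edge would be farther than $\pi$ from $v$.
So the parity of $d(v,\cdot)/\alpha$ makes the graph bipartite.
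\end{proof}

\section{The Group Action}

\begin{standing}
From here on, a group $\G$ acts geometrically on $X$, and \emph{invariant} means $\G$-invariant.
We fix a point $x_0\in X$.
\end{standing}

\subsection{Folded Circles}\label{folding}

Following Guralnik and Swenson \cite{gs}, an ultrafilter $\omega$ on $\G$ defines a map $T^\omega\colon\bd X\to\bd X$ by $T^\omega p=\lim_{\g\to\omega}\g p$, the limit being taken in the cone topology.
This map sends each closed invariant set into itself, and by lower semicontinuity it does not increase $\angle$.
A round circle $K$ is \emph{folded} if some $T^\omega$ has image $K$ and maps some round circle isometrically onto $K$.
We will use only that $T^\omega(\bd X)=K$.

In Theorem~\ref{C} a folded circle is given.
For Theorem~\ref{A} we need to know that one exists.
Under our hypotheses $X$ contains a $2$-flat \cite[Theorem~C]{kleiner}, and for any $2$-flat $F$ some $T^\omega$ maps $\bd X$ onto a round circle and is isometric on $\bd F$ \cite[Theorem~A]{gs}.

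\begin{standing}
We fix a folded round circle $K=T^\omega(\bd X)$.
\end{standing}

\subsection{$\pi$-convergence}

The only dynamical tool we need is the following inequality of Papasoglu and Swenson \cite{ps}.

\begin{lemma}\label{pi}
Let $\g_n\in\G$ and $a,a',p,q\in\bd X$ satisfy $\g_nx_0\to p$, $\g_n^{-1}x_0\to q$ and $\g_na\to a'$.
Then $\angle(p,a')+\angle(q,a)\le\pi$.
\end{lemma}

\begin{proof}
For $x\in X$ and $u,v\in X\cup\bd X$ farther than $t$ from $x$, let $\theta^t_x(u,v)$ be the Euclidean comparison angle at $x$ between the points at distance $t$ from $x$ on the geodesics to $u$ and $v$.
It is continuous in $u$ and $v$, and for $u,v\in\bd X$ it tends to $\angle(u,v)$ as $t\to\infty$ \cite[II.9.8]{bh}.
The $\CAT(0)$ inequality gives $\theta^t_x(y,w)+\theta^t_y(x,w)\le\pi$ for triangles $xyw$ in $X$ with sides longer than $t$, and by continuity this persists for $w\in\bd X$.
Taking $(x,y,w)=(x_0,\g_nx_0,\g_na)$, we get
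\[
\theta^t_{x_0}(\g_nx_0,\g_na)+\theta^t_{x_0}(\g_n^{-1}x_0,a)\le\pi .
\]
Let $n\to\infty$, and then $t\to\infty$.
\end{proof}

\subsection{Centers}

Let $A\subseteq\bd X$ be nonempty, closed and invariant.
Then $A\cap K$ contains $T^\omega A$, so it is nonempty.
Put
\[
\alpha(A)=\max_{y\in K}d(y,A\cap K),\qquad
A^*=\{q\in\bd X:\angle(q,a)\le\pi-\alpha(A)\text{ for all }a\in A\}.
\]
The set $A^*$ is closed and invariant.
The next lemma is the part of Ricks's Centers Lemma \cite{ricks-radius} that we need, and the proof is a condensed form of his.

\begin{lemma}\label{centers}
Every $p\in\bd X$ has $\angle(p,A)\le\alpha(A)$; in particular, $K\subseteq A$ implies $A=\bd X$.
Moreover, $A^*$ is nonempty.
\end{lemma}

\begin{proof}
Given $p$, cocompactness provides $\g_n\in\G$ and $q\in\bd X$ with $\g_nx_0\to p$ and $\g_n^{-1}x_0\to q$.
For each $a\in A$, a subsequence of $(\g_na)$ converges in $A$, so Lemma~\ref{pi} gives
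\begin{equation}\label{dual}
\angle(p,A)+\angle(q,a)\le\pi\qquad\text{for all }a\in A.
\end{equation}
Choose $q'\in K$ with $\angle(q,q')=\pi$, and $a\in A\cap K$ within $\alpha(A)$ of $q'$.
Then $\angle(q,a)\ge\pi-\alpha(A)$, so $\angle(p,A)\le\alpha(A)$.

Now choose $p$ so that $T^\omega p$ is at distance $\alpha(A)$ from $A\cap K$.
Then $\angle(p,A)\ge\angle(T^\omega p,T^\omega A)\ge\alpha(A)$, and \eqref{dual} says that $q\in A^*$.
\end{proof}

\subsection{Fixed Points}

The following fact, and the use of central elements to prove it, go back to Ruane \cite{ruane} and Papasoglu--Swenson \cite{ps}.

\begin{lemma}\label{fixed}
If $\G$ fixes a point $m\in K$, then $\bdT X$ is a spherical suspension.
\end{lemma}

\begin{proof}
Let $\rho$ be a ray to $m$, and choose $\g_n\in\G$ with $\g_nx_0$ at bounded distance from $\rho(n)$.
For each $g\in\G$ the rays $g\rho$ and $\rho$ are asymptotic, so the sequence $(\g_n^{-1}g\g_nx_0)$ is bounded.
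Since $\G$ is finitely generated and acts properly, we may pass to a subsequence along which $\g_n^{-1}g\g_n$ is constant for each generator $g$.
Then the elements $z_n=\g_n\g_1^{-1}$ are central, and $z_nx_0\to m$.
We may assume $z_n^{-1}x_0\to m'\in\bd X$.

By cocompactness a central element has bounded displacement, so it fixes $\bd X$ pointwise.
Lemma~\ref{pi} therefore gives $\angle(m,a)+\angle(a,m')\le\pi$ for all $a\in\bd X$.
Taking $a=-m\in K$ shows that $m'=-m$.
So every point of $\bd X$ lies on a geodesic from $m$ to $-m$.
Any two of these geodesics form a round circle, so $\bdT X$ is the suspension of the set of their midpoints.
\end{proof}

\section{Non-Minimal Boundary}

\begin{standing}
Assume now that $\bd X$ is not minimal.
Let $M$ be a minimal set for which $\ell=|M\cap K|$ is least, and put $\alpha=\alpha(M)$ and $N=M^*$.
\end{standing}

By Lemma~\ref{centers} and the definition of $N$,
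\begin{equation}\label{MN}
\angle(p,M)\le\alpha\quad\text{and}\quad\angle(m,n)\le\pi-\alpha
\qquad(p\in\bd X,\ m\in M,\ n\in N).
\end{equation}
The \emph{gaps} of a closed set $A$ are the components of $K\smallsetminus A$.
Counting gaps to obtain equal spacing, as in the first half of the next proof, is an idea from \cite{ricks}.

\begin{lemma}\label{pair}
We have $1\le\ell<\infty$ and $\alpha=\pi/\ell$.
All gaps of $M$ have length $2\alpha$, and $N\cap K$ consists of the $\ell$ points opposite to their midpoints.
Every minimal set meets $K$ in at most $2\ell$ points.
\end{lemma}

\begin{proof}
Every minimal set meets $K$, so $\ell\ge1$.
Let $A\ne\bd X$ be nonempty, closed and invariant.
By Lemma~\ref{centers}, $\alpha(A)>0$ and $A^*$ contains a minimal set.
The gaps of $A$ have length at most $2\alpha(A)$.
If $q\in A^*\cap K$, then $d(-q,A\cap K)\ge\alpha(A)$, so $-q$ is the midpoint of a gap of length exactly $2\alpha(A)$.
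Hence
\[
\ell\le|A^*\cap K|\le\frac{\pi}{\alpha(A)}\le|A\cap K|.
\]
So $\ell$ is finite.
For $A=M$ equality holds throughout, which gives $\alpha=\pi/\ell$ and the assertions about the gaps and $N\cap K$.

Let $x\in K$, and let $y$ be a nearest midpoint of a gap of $M$.
Then $-y\in N$, so by \eqref{MN} every $m\in M$ satisfies
\[
\angle(x,m)\ge\angle(x,-y)-(\pi-\alpha)=\alpha-d(x,y)=d(x,M\cap K).
\]
Thus $\angle(\cdot,M)$ agrees with $d(\cdot,M\cap K)$ on $K$, and takes each value there at most $2\ell$ times.
But $\angle(\cdot,M)$ is constant on every minimal set, since its sublevel sets are closed and invariant.
\end{proof}

When $\ell\ge2$ we have $0<\alpha\le\pi/2$, so the angles in \eqref{MN} are less than $\pi$ and equal the Tits distances.

\begin{lemma}\label{even}
If $\ell$ is even, then $\diam(\bdT X)=\pi$.
\end{lemma}

\begin{proof}
For even $\ell$, the set $N\cap K$ consists of the midpoints of the gaps of $M$.
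So the function $f=\angle(\cdot,M)+\angle(\cdot,N)$ is at most $\alpha$ on $K$.
The set $\{f\le\alpha\}$ is closed and invariant, so it is all of $\bd X$ by Lemma~\ref{centers}.
For $x,y\in\bd X$, \eqref{MN} now gives
\[
d(x,y)\le\angle(x,M)+(\pi-\alpha)+\angle(y,N).
\]
Adding this to the same inequality with $x$ and $y$ exchanged, we get
$2d(x,y)\le f(x)+f(y)+2(\pi-\alpha)\le2\pi$.
The distance $\pi$ is attained on $K$.
\end{proof}

We come to the main step.
In \cite{ricks}, geodesics from $M$ are continued both ways around a circle in order to control branching inside the subset built for odd $\ell$.
With the diameter bound in hand, that device applies to every branch off $K$, for either parity.

\begin{lemma}\label{branching}
Suppose $\ell\ge2$ and $\diam(\bdT X)=\pi$.
Let $z\in K$, and suppose $\delta=d(z,N\cap K)$ satisfies $0<\delta<\alpha$.
Then the only directions at $z$ are the two along $K$.
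\end{lemma}

\begin{proof}
The endpoints of a local geodesic of length $t$ are at distance at least $\pi-|t-\pi|$.
So by \eqref{MN},
\begin{equation}\label{gap}
\text{no local geodesic from $M$ to $N$ has length in }I=(\pi-\alpha,\pi+\alpha).
\end{equation}

Suppose $[z,x]$ is a short segment in a third direction $\xi$.
A geodesic from $x$ to $-z$ has length at most $\pi=d(z,-z)$, so it misses $z$.
Its reduction with $[x,z]$ is therefore a local geodesic from $z$ to $-z$ that starts in the direction $\xi$.
Let $[z,w]$ be its initial segment of length $\alpha$, and choose $m\in M$ with $d(w,m)\le\alpha$.
The reduction $\sigma$ of $[w,z]$ and $[w,m]$ joins $z$ to $m$ and has length $s\le2\alpha\le\pi$.
Since $[w,m]$ is no longer than $[w,z]$, either $\sigma$ is constant or it leaves $z$ in the direction $\xi$.

We may thus travel from $m$ to $z$ along $\sigma$ and continue around $K$ in either sense, and both paths are local geodesics.
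The points of $N\cap K$ are spaced $2\alpha$ apart, so these two paths meet $N$ at the times
\[
s+\delta+2k\alpha\quad(k\ge0)\qquad\text{and}\qquad s-\delta+2k\alpha\quad(k\ge1),
\]
respectively.
By \eqref{gap}, neither progression meets $I$.
The first starts below $\pi+\alpha$, and its step is the length of $I$, so $s+\delta+2k\alpha=\pi-\alpha$ for some $k\ge0$.
But then the second contains $s-\delta+2(k+1)\alpha=\pi+\alpha-2\delta$, which lies in $I$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The finiteness assertions are in Lemma~\ref{pair}.
If $\ell=1$, then $\alpha=\pi$.
Since $N$ is nonempty, \eqref{MN} shows that $M$ is a single point.
This point is fixed by $\G$ and lies on $K$, so Lemma~\ref{fixed} gives (\ref{C1}).

In case (\ref{C2}) the diameter is $\pi$, by hypothesis or by Lemma~\ref{even}.
The $2\ell$ points of $K$ at distance $0$ or $\alpha$ from $N\cap K$ divide $K$ into arcs of length $\alpha$.
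These arcs are free by Lemma~\ref{branching}, and Lemma~\ref{recognition} applies.
\end{proof}

\begin{remark}
For odd $\ell\ge3$ we also recover the bound $\diam(\bdT X)\le\pi+\frac{\pi}{\ell}$ of \cite{ricks}.
Indeed, $\alpha(N)=\alpha$, so $M$ and $N$ are both $\alpha$-dense by Lemma~\ref{centers}, and \eqref{MN} bounds all distances by $\alpha+(\pi-\alpha)+\alpha$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{A}]
A folded round circle exists (Section~\ref{folding}).
In diameter $\pi$, Theorem~\ref{C} covers every value of $\ell$, and a suspension is a join.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
For geodesically complete $X$, a join decomposition of $\bdT X$ comes from a product decomposition of $X$ \cite[II.9.24]{bh}.
If $\bdT X$ is not a join, then by Theorem~\ref{A} it is a connected irreducible spherical building, and its building structure may be taken to be thick \cite[Section~3.7]{kl}.
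The Main Theorem of \cite{leeb} states that a proper, geodesically complete $\CAT(0)$ space with such a Tits boundary is a symmetric space or a Euclidean building.
Its rank is two, since $\dim(\bdT X)=1$.
\end{proof}

\end{document}
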